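\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Law}{Law}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\gr}{\overline\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\QP}{Q^{P\otimes P}}
\newcommand{\Qpi}{Q^{\pi^N\otimes\pi^N}}

\title[Elementary derivation of the Boltzmann equation]
{Elementary derivation of the homogeneous Boltzmann equation
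from entropically chaotic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Basile, Benedetto and Orrieri proved that the hard-sphere Kac walk
  with entropically chaotic initial data converges to the unique
  variational solution of the homogeneous Boltzmann equation, and
  remains entropically chaotic. We give a short proof that needs
  neither large deviations nor the entropy chain rule for measure-flux
  pairs. It rests on a pointwise bound for the truncated logarithm of
  the density.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of a kinetic equation is expected to be the limit of the
entropy per particle of the microscopic system. For the Kac walk, a
chaotic sequence of distributions with this property is called
entropically chaotic \cite{CC}. Mischler and Mouhot \cite{MM} showed
that the dynamics preserves this property, under additional
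assumptions on the initial data. They combine the lower semicontinuity
of the entropy and of its production with the entropy identity for the
homogeneous Boltzmann equation (HBE). Erbar \cite{Er} obtained a
result of the same kind from a gradient flow structure, under moment
assumptions. For recent work on soft potentials see \cite{Du,FM}.

For hard spheres, the additional assumptions were removed by Basile,
Benedetto and Orrieri \cite{BBO}. Starting from entropic chaoticity
alone, they prove that it persists, and that the empirical measure and
flow converge to the only pair that satisfies an entropy dissipation
inequality and does not gain energy. The last restriction matters,
because the HBE has solutions whose energy increases \cite{LuW}. Their
proof has three substantial ingredients. The entropy is bounded from
below through the large deviation principle for the microcanonical
measure \cite{BBBC,KR} and its translation into $\Gamma$-convergence
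\cite{Mar}. The entropy production is passed to the limit after
lifting the microscopic flux to pairs of empirical measures, as in
\cite{Er}. The limit is then analysed with the entropy chain rule for
measure-flux pairs \cite[Proposition~3.1]{BBBH}, whose proof requires
a regularization in velocity and another in time.

Here we prove the same theorem without these three ingredients.
Besides textbook facts, we quote only the well-posedness of the HBE
among energy conserving solutions \cite{MW,LM}, on which \cite{BBO}
relies as well.

The main point is that one sequence of bounded test functions
suffices: the logarithm of the density, cut off above and below. Since
a collision involves four velocities, the cutoff may enlarge the
increment of the logarithm. We match incoming and outgoing velocities
according to the size of the density, and obtain an integrable bound
that does not depend on the cutoff, see \eqref{key}. Inserted in
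Young's inequality, these test functions identify the variational
solutions. Inserted in the master equation, they bound the entropy per
particle from above. The matching lower bound comes from a random
dilation and translation of the velocities, which turns the
microcanonical measure into a product of Maxwellians.

Several ideas are borrowed. The notion of variational solution, and
the observation that entropic chaoticity fixes the initial energy,
belong to \cite{BBO}. The martingale proof of the law of large numbers
is classical \cite{Sn} and is also used there. Lemma~\ref{l:upper} is
a form of Yau's relative entropy inequality \cite{Yau}. Lower bounds
for the entropy per particle on spheres go back to \cite{CC}, see also
\cite{Ca}, and a proof by rescaling was given in \cite{CT}. Truncating
the logarithm is a standard device in proofs of the $H$-theorem; the
entropy identity and the monotonicity of the energy for solutions of
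the HBE are in \cite{Lu} and \cite{Lu,MW}, respectively.
Lemma~\ref{l:geo} is a variant of the regular change of variables of
\cite{ADVW}. Our contribution is the bound \eqref{key}, which we have
not seen elsewhere, and the proof built on it.

Section 2 deals with the HBE and characterizes its variational
solutions. Section 3 deals with the Kac walk and contains the
statement and the proof of the main theorem.

\section{Variational solutions of the homogeneous Boltzmann equation}

Throughout, $d\ge2$, $T>0$ and $e>0$ are fixed. For finite positive
measures $\mc V,\tilde{\mc V}$ on a Polish space put
\[
  \E(\mc V|\tilde{\mc V})
  =\mc V\Big(\log\frac{\de\mc V}{\de\tilde{\mc V}}\Big)
  -\mc V(1)+\tilde{\mc V}(1)
\]
if $\mc V\ll\tilde{\mc V}$, and $\E(\mc V|\tilde{\mc V})=+\infty$
otherwise. This quantity is positive unless $\mc V=\tilde{\mc V}$. By
Young's inequality, for every bounded Borel function $F$,
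\begin{equation}\label{young}
  \E(\mc V|\tilde{\mc V})\ge \mc V(F)-\tilde{\mc V}(\ee^F-1).
\end{equation}
For probability measures $\E$ is the relative entropy, denoted by
$\Ent$. We use its standard properties: it is convex and weakly lower
semicontinuous, it is superadditive when the second argument is a
product, and it does not increase when one Markov kernel is applied to
both arguments.

Let $\zeta_0(v)=|v|^2/2$, and let $\ms P_e$ be the weakly compact set
of probabilities $\mu$ on $\bb R^d$ with zero mean and
$\mu(\zeta_0)\le e$. If $g$ is continuous and grows at most linearly,
then $\mu\mapsto(\mu\otimes\mu)(g)$ is continuous on $\ms P_e$, by
uniform integrability. For $\mu\in\ms P_e$ set
$\mc H(\mu)=\int f\log f\de v$ if $\mu$ has a density $f$, and
$\mc H(\mu)=+\infty$ otherwise. Since
$\mc H(\mu)=\Ent(\mu|Z^{-1}\ee^{-|v|}\de v)-\mu(|v|)-\log Z$, with $Z$
the normalization, $\mc H$ is bounded below and lower semicontinuous
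on $\ms P_e$. If $M_e$ is the centred Maxwellian of energy $e$, then
\begin{equation}\label{entH}
  \Ent(\mu|M_e)=\mc H(\mu)-\mc H(M_e)
  -\frac d{2e}\big(e-\mu(\zeta_0)\big),\qquad \mu\in\ms P_e.
\end{equation}

\subsection*{The homogeneous Boltzmann equation}
For $\omega\in S^{d-1}$, the collision rule and the hard-sphere kernel
are
\begin{gather*}
  v'=v+\big((v_*-v)\cdot\omega\big)\omega,\qquad
  v_*'=v_*-\big((v_*-v)\cdot\omega\big)\omega,\\
  B=B(v-v_*,\omega)=\tfrac12|(v-v_*)\cdot\omega|.
\end{gather*}
A \emph{flux} is a finite positive measure in the variables
$(t,v,v_*,v',v_*')\in[0,T]\times\bb R^{4d}$ that is invariant under
$v\leftrightarrow v_*$ and under $v'\leftrightarrow v'_*$. The space
of fluxes, with the weak topology, is denoted by $\ms M$, and
$F^{\rm s}$ is the symmetrization of a function $F$ under these two
exchanges. A measurable path $P\colon[0,T]\to\ms P_e$ generates the
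flux
\begin{equation}\label{QP}
  \QP(F)=\frac12\int_0^T\!\de t\iint P_t(\de v)P_t(\de v_*)
  \int_{S^{d-1}}\!\de\omega\,B\,F^{\rm s}(t,v,v_*,v',v'_*).
\end{equation}
The symmetrization, left implicit in \cite{BBO}, ensures that
$\QP\in\ms M$. For a function $\phi$ of the velocity, and possibly of
time, we write $\gr\phi=\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)$.

Let $\ms S_e$ be the set of pairs
$(P,Q)\in C([0,T];\ms P_e)\times\ms M$ that obey the balance equation
\begin{equation}\label{bal}
  P_t(\psi)-P_0(\psi)=Q\big(\one_{[0,t]}\gr\psi\big),
  \qquad t\in[0,T],\quad\psi\in C_b(\bb R^d).
\end{equation}
An integration by parts in time shows that this is equivalent to the
form with time dependent test functions used in \cite{BBO}. Being an
identity between finite measures, \eqref{bal} extends to bounded Borel
$\psi$.

\begin{definition}[Measure-flux solution]
  A pair $(P,Q)\in\ms S_e$ is a \emph{measure-flux solution} of the
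  HBE if $Q=\QP$.
\end{definition}

In this case \eqref{bal} is the usual weak form of the HBE. The one
result that we take from kinetic theory is due to Mischler and
Wennberg \cite{MW}. For measures and for all $d\ge2$ it is
\cite[Theorem~1.5\,(a),(c)]{LM}.

\begin{theorem}\label{t:MW}
  Each $P_0\in\ms P_e$ is the initial datum of exactly one
  measure-flux solution for which $t\mapsto P_t(\zeta_0)$ is constant.
\end{theorem}

The kernels in \cite{LM} are $|v-v_*|^\gamma b(\cos\theta)$, where
$\theta$ is the deflection angle, $0<\gamma\le2$, and $b$ is
integrable on the sphere. Ours has $\gamma=1$ and $b$ proportional to
$\sin^{3-d}(\theta/2)$. Time there runs over $[0,\infty)$, to which a
solution on $[0,T]$ is extended by restarting it from $P_T$.

\subsection*{Variational characterization of the solutions}
Let $\Upsilon(t,v,v_*,v',v'_*)=(t,v',v'_*,v,v_*)$. The following is
\cite[Definition~2.2]{BBO}.

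\begin{definition}[Variational solution]
  A pair $(P,Q)\in\ms S_e$ with $P_0(\zeta_0)=e$ and
  $\mc H(P_0)<+\infty$ is a \emph{variational solution} of the HBE if
  \begin{equation}\label{edi}
    \mc H(P_T)+\E(Q|\QP)+\E(Q|\Upsilon_\#\QP)\le\mc H(P_0).
  \end{equation}
\end{definition}

\begin{proposition}\label{p:equiv}
  A pair $(P,Q)\in\ms S_e$ with $\mc H(P_0)<+\infty$ satisfies
  \eqref{edi} if and only if $Q=\QP$.
\end{proposition}

The proof uses three lemmata. Let $\lambda$ be the $\sigma$-finite
measure given by \eqref{QP} with the Lebesgue measure in place of
$P_t$. For fixed $\omega$ the collision is an isometric involution of
$\bb R^{2d}$ that preserves $B$, so $\Upsilon_\#\lambda=\lambda$. In
particular, if $A\subset[0,T]\times\bb R^d$ is Lebesgue null, then
\begin{equation}\label{null}
  (t,v),\ (t,v_*),\ (t,v'),\ (t,v'_*)\notin A
  \qquad\lambda\text{-a.e.}
\end{equation}

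\begin{lemma}\label{l:geo}
  There is $c_d<+\infty$ such that, for all $v\in\bb R^d$ and all
  Borel $g\ge0$,
  \[
    \iint\de v_*\de\omega\,B\,\big(g(v')\wedge g(v'_*)\big)
    \le c_d\int|w-v|\,g(w)\de w.
  \]
\end{lemma}

\begin{proof}
  The vectors $v'-v$ and $v'_*-v$ are the components of $u=v_*-v$
  parallel and orthogonal to $\omega$. Let $x(u,\omega)$ be the longer
  one (the first in case of a tie), so that $|u|\le\sqrt2\,|x|$. The
  image $m$ of $B(u,\omega)\de u\de\omega$ under $x$ is rotation
  invariant, and by scaling
  $m(|x|\le s)=s^{d+1}m(|x|\le1)<+\infty$. Hence
  $m(\de x)=c_d|x|\de x$. Now use $g(v')\wedge g(v'_*)\le g(v+x)$.
\end{proof}

\begin{lemma}\label{l:ac}
  Let $(P,Q)\in\ms S_e$ with $Q\ll\QP$. If $P_0$ has a density, then
  so does every $P_t$.
\end{lemma}

\begin{proof}
  By \eqref{bal}, all the $P_t$ are bounded by one finite measure,
  namely $P_0$ plus the two outgoing marginals of $Q$. So there is a
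  Lebesgue null Borel set $A\subset\bb R^d$ outside which they all
  have densities. For $\QP$-almost every collision the following
  holds. If no incoming velocity is in $A$, then no outgoing one is,
  by \eqref{null}. If exactly one incoming velocity is in $A$, then at
  most one outgoing velocity is, by Lemma~\ref{l:geo} with $g=\one_A$.
  Thus $\gr\one_A\le0$ almost everywhere, the case of two incoming
  velocities in $A$ being trivial. By \eqref{bal},
  $P_t(A)\le P_0(A)=0$.
\end{proof}

We denote these densities by $f_t$, and their values at
$v,v_*,v',v'_*$ by $f,f_*,f',f'_*$. Then $\QP=ff_*\lambda$ and
$\Upsilon_\#\QP=f'f'_*\lambda$. Our test functions are
\begin{equation}\label{phin}
  \phi_n(t,v)=\log\tau_n(f_t(v)),\qquad
  \tau_n(a)=(a\vee n^{-1})\wedge n,\qquad n\ge1.
\end{equation}

\begin{lemma}[Truncation]\label{l:trunc}
  Let $(P,Q)\in\ms S_e$ with $Q\ll\QP$ and $\mc H(P_0)<+\infty$. Then
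  $\sup_n\ee^{\gr\phi_n}$ is $\QP$-integrable, and
  \begin{equation}\label{limits}
    \lim_{n\to\infty}\QP\big(\ee^{\gr\phi_n}-1\big)\le0,\qquad
    \lim_{n\to\infty}Q\big(\gr\phi_n\big)=\mc H(P_T)-\mc H(P_0).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\tau_n(a)$ is nondecreasing and $\tau_n(a)/a$ is
  nonincreasing, we have $a\,\tau_n(b)/\tau_n(a)\le a\vee b$ for all
  $a,b\ge0$. Let $a_1\ge a_2$ be the numbers $f,f_*$, and let
  $b_1\ge b_2$ be the numbers $f',f'_*$. Then
  \begin{equation}\label{key}
    ff_*\,\ee^{\gr\phi_n}
    =\prod_{i=1}^2a_i\frac{\tau_n(b_i)}{\tau_n(a_i)}
    \le(a_1+b_1)(a_2+b_2)=G+G\circ\Upsilon,
  \end{equation}
  where $G=a_1a_2+a_1b_2\le ff_*+(f+f_*)(f'\wedge f'_*)$. By
  Lemma~\ref{l:geo},
  \[
    \lambda(G\circ\Upsilon)=\lambda(G)\le\QP(1)
    +c_d\int_0^T\!\de t\iint|w-v|\,P_t(\de v)P_t(\de w)<+\infty.
  \]
  This proves the integrability. By dominated convergence,
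  \[
    \lim_{n\to\infty}\QP\big(\ee^{\gr\phi_n}\big)
    =\lambda\big(f'f'_*\one_{\{ff_*>0\}}\big)
    \le\lambda(f'f'_*)=\QP(1),
  \]
  which is the first relation in \eqref{limits}.

  As $Q$ is finite and $Q\ll\lambda$, by \eqref{null} there is
  $r\in L^1([0,T]\times\bb R^d)$ such that
  $Q(\gr\phi)=\iint r\phi\de t\de v$ for all bounded Borel $\phi$. By
  \eqref{bal} we may take $f_t=f_0+\int_0^tr_s\de s$, which is
  absolutely continuous in $t$ for almost every $v$. The function
  $h_n(a)=\int_0^a\log\tau_n(s)\de s$ is $C^1$ and Lipschitz, so the
  fundamental theorem of calculus gives
  \[
    Q(\gr\phi_n)=\iint h_n'(f_t)\,\partial_tf_t\de t\de v
    =\int h_n(f_T)\de v-\int h_n(f_0)\de v.
  \]
  Finally,
  $\int h_n(f_t)\de v\to\int\de v\int_0^{f_t(v)}\log s\de s
  =\mc H(P_t)-1$. This follows by monotone convergence on $\{s>1\}$
  and on $\{s<1\}$ separately, the second contribution being finite.
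\end{proof}

\begin{proof}[Proof of Proposition \ref{p:equiv}]
  Assume \eqref{edi}. Then all its terms are finite, so $Q\ll\QP$. By
  \eqref{young} with $F=-\gr\phi_n$,
  \[
    \E(Q|\Upsilon_\#\QP)\ge-Q(\gr\phi_n)
    -\QP\big(\ee^{\gr\phi_n}-1\big).
  \]
  By \eqref{limits} the left side is at least
  $\mc H(P_0)-\mc H(P_T)$. Hence \eqref{edi} forces $\E(Q|\QP)=0$.

  Conversely, let $Q=\QP$. The functions $-\gr\phi_n$ have the
  integrable lower bound $-\sup_n\ee^{\gr\phi_n}$, so Fatou's lemma
  and \eqref{limits} give
  \[
    Q\Big(\log\frac{ff_*}{f'f'_*}\Big)\le\mc H(P_0)-\mc H(P_T).
  \]
  The left side equals $\E(Q|\Upsilon_\#Q)$, because the two measures
  have the same mass. This is \eqref{edi}.
\end{proof}

\begin{theorem}\label{t:eu}
  Let $P_0\in\ms P_e$ with $P_0(\zeta_0)=e$ and $\mc H(P_0)<+\infty$.
  Exactly one measure-flux solution in $\ms S_e$ starts from $P_0$. It
  conserves the energy, and it is the unique variational solution with
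  initial datum $P_0$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{t:MW} and Proposition~\ref{p:equiv}, it is enough to
  show that every such measure-flux solution has $P_t(\zeta_0)\ge e$.
  Let $\psi_k=\zeta_0\wedge k$. Since collisions conserve the energy,
  $\gr\psi_k\to0$ and
  $\psi_k(v')+\psi_k(v'_*)\ge\psi_k(v)\vee\psi_k(v_*)$. Thus
  $\gr\psi_k\ge-(\psi_k(v)\wedge\psi_k(v_*))\ge-|v||v_*|$, which is
  $\QP$-integrable. Fatou's lemma in \eqref{bal} gives
  $P_t(\zeta_0)\ge P_0(\zeta_0)$.
\end{proof}

\section{Convergence of the microscopic dynamics}

We now turn to the particle system and prove the theorem of
\cite{BBO}.

\subsection{The Kac walk}
For $N\ge2$, let $\alpha^N$ be the uniform probability on the sphere
\[
  \Sigma^N_e=\Big\{\bs v\in(\bb R^d)^N\colon\
  \sum_{i=1}^Nv_i=0,\ \sum_{i=1}^N\zeta_0(v_i)=Ne\Big\}.
\]
Let $T^\omega_{i,j}\bs v$ be the configuration obtained from $\bs v$
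by applying the collision rule to $(v_i,v_j)$. The Kac walk is the
jump process on $\Sigma^N_e$, with bounded rates, generated by
\[
  \mc L_Ng(\bs v)=\frac1N\sum_{i<j}\int_{S^{d-1}}\!\de\omega\,
  B(v_i-v_j,\omega)\big[g(T^\omega_{i,j}\bs v)-g(\bs v)\big].
\]
Each $T^\omega_{i,j}$ is an involution that preserves $\alpha^N$ and
$B(v_i-v_j,\omega)$, so the walk is reversible with respect to
$\alpha^N$. We write $P^N_t$ for its law at time $t$, and $\bb E$ for
the expectation.

\subsection*{Empirical observables}
The empirical measure of a configuration is
$\pi^N(\bs v)=\frac1N\sum_i\delta_{v_i}$. Along the walk it defines a
random path $\pi^N_t=\pi^N(\bs v(t))$ in the Skorokhod space
$D([0,T];\ms P_e)$. The empirical flow $Q^N\in\ms M$ is given by
\[
  Q^N(F)=\frac1N\sum F^{\rm s}\big(t,v_i(t-),v_j(t-),v_i(t),v_j(t)\big),
\]
with one term for each collision, where $t\le T$ is its time and
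$\{i,j\}$ is the colliding pair. Let $\Theta^N$ be the law of
$(\pi^N,Q^N)$ on $D([0,T];\ms P_e)\times\ms M$.

\subsection{The kinetic limit}
The initial laws $P^N_0$ are \emph{$P_0$-chaotic} if $\pi^N_0\to P_0$
in probability. For exchangeable laws this is equivalent to the
convergence of each $k$-particle marginal to $P_0^{\otimes k}$. They
are \emph{$P_0$-entropically chaotic} if in addition
\begin{equation}\label{ec}
  \lim_{N\to\infty}\frac1N\Ent(P^N_0|\alpha^N)=\Ent(P_0|M_e)<+\infty.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{BBO}}]\label{t:main}
  Let $P^N_0$ be $P_0$-entropically chaotic. Then $P_0(\zeta_0)=e$,
  and $\Theta^N$ converges weakly to $\delta_{(P,\QP)}$, where
  $(P,\QP)$ is the unique variational solution of the HBE with initial
  datum $P_0$. Furthermore, for all $t\in[0,T]$,
  \begin{equation}\label{ect}
    \lim_{N\to\infty}\frac1N\Ent(P^N_t|\alpha^N)=\Ent(P_t|M_e).
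  \end{equation}
\end{theorem}

\begin{remark}
  The finiteness in \eqref{ec} is implicit in \cite{BBO}, where
  variational solutions are defined only for data of finite entropy.
  It cannot be dropped. If two particles chosen at random carry all
  the energy, then both sides of the equality in \eqref{ec} are
  infinite, and $P_0=\delta_0$ has zero energy.
\end{remark}

The proof consists of a lower bound for the entropy, a law of large
numbers, and an upper bound for the entropy.

\begin{lemma}[Lower bound]\label{l:lower}
  Let $\nu^N$ be probabilities on $\Sigma^N_e$ under which
  $\pi^N(\bs v)\to\mu\in\ms P_e$ in probability. Then
  \[
    \liminf_{N\to\infty}\frac1N\Ent(\nu^N|\alpha^N)
    \ge\mc H(\mu)-\mc H(M_e).
  \]
\end{lemma}

\begin{proof}
  Let $X$ have law $M_e^{\otimes N}$, and define
  $U=\frac1N\sum_iX_i$ and
  $R=\big(\frac1{Ne}\sum_i\zeta_0(X_i-U)\big)^{1/2}$. Since $X$ is an
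  isotropic Gaussian vector, $\big((X_i-U)/R\big)_{i\le N}$ has law
  $\alpha^N$ and is independent of $(R,U)$. Moreover
  $(R,U)\to(1,0)$ in probability.

  Take $\bs v$ with law $\nu^N$, independent of $X$, and set
  $w_i=Rv_i+U$ and $\mu_N=\frac1N\sum_i\Law(w_i)$. The Markov kernel
  $\bs v\mapsto\bs w$ sends $\alpha^N$ to $M_e^{\otimes N}$. Using
  also superadditivity and convexity, we get
  \[
    \Ent(\nu^N|\alpha^N)\ge\Ent\big(\Law(\bs w)\big|M_e^{\otimes N}\big)
    \ge N\Ent(\mu_N|M_e).
  \]
  The vectors $\bs w$ and $X$ have the same total momentum and energy.
  So $\mu_N$ has zero mean and energy exactly $e$, and
  $\Ent(\mu_N|M_e)=\mc H(\mu_N)-\mc H(M_e)$ by \eqref{entH}. Since
  $\frac1N\sum_i|w_i-v_i|\le\sqrt{2e}\,|R-1|+|U|$, testing with
  bounded Lipschitz functions shows that $\mu_N\to\mu$. We conclude by
  the lower semicontinuity of $\mc H$ on $\ms P_e$.
\end{proof}

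\begin{lemma}[Law of large numbers]\label{l:lln}
  Let $P^N_0$ be $P_0$-chaotic, with $P_0(\zeta_0)=e$ and
  $\mc H(P_0)<+\infty$, and let $(P,\QP)$ be the solution given by
  Theorem~\ref{t:eu}. Then $(\pi^N,Q^N)\to(P,\QP)$ in probability, and
  $\bb E\,\Qpi(F)\to\QP(F)$ for every bounded continuous $F$.
\end{lemma}

\begin{proof}
  Let $F$ be bounded and continuous. The integrand of the time
  integral in \eqref{QP} is a continuous function of $P_t\in\ms P_e$,
  bounded by $C\|F\|_\infty$. Here and below $C$ depends only on
  $d,e,T$. Skorokhod convergence implies convergence at almost every
  time. Therefore, for each $t$,
  \begin{equation}\label{cont}
    \gamma\mapsto Q^{\gamma\otimes\gamma}(\one_{[0,t]}F)
    \ \text{ is bounded and continuous on }D([0,T];\ms P_e).
  \end{equation}
  As $B$ vanishes for $v=v_*$, the compensator of $Q^N$ is exactly
  $\Qpi$. The martingale $M^F_t=(Q^N-\Qpi)(\one_{[0,t]}F)$ has
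  predictable bracket
  $\langle M^F\rangle_T=N^{-1}\Qpi((F^{\rm s})^2)$, so by Doob's
  inequality
  \begin{equation}\label{doob}
    \bb E\sup_{t\le T}|M^F_t|\le C\|F\|_\infty N^{-1/2}.
  \end{equation}
  Summing the jumps of $\pi^N_t(\psi)$, for $\psi\in C_b(\bb R^d)$, we
  find
  \begin{equation}\label{semi}
    \pi^N_t(\psi)-\pi^N_0(\psi)-\Qpi\big(\one_{[0,t]}\gr\psi\big)
    =M^{\gr\psi}_t.
  \end{equation}

  Let $(\psi_k)$ be dense in the unit ball of $C_0(\bb R^d)$. The
  distance $\rho(\mu,\nu)=\sum_k2^{-k}|\mu(\psi_k)-\nu(\psi_k)|$
  metrizes the compact set $\ms P_e$, and \eqref{doob}, \eqref{semi}
  give
  \[
    \bb E\sup_{|t-s|\le\delta}\rho(\pi^N_t,\pi^N_s)
    \le C(\delta+N^{-1/2}).
  \]
  So the laws of $\pi^N$ are tight, and their limit points are carried
  by continuous paths \cite[Chapter~3, Sections~7 and~10]{EK}. By
  \eqref{cont}, the left side of \eqref{semi} is a bounded function of
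  the path, continuous at every continuous path. By \eqref{doob} it
  vanishes almost surely under any limit point, for all $\psi_k$ and
  all rational $t$, and hence for all $\psi$ and $t$. Thus each limit
  point is carried by paths $\gamma$ with $\gamma_0=P_0$ and
  $(\gamma,Q^{\gamma\otimes\gamma})\in\ms S_e$. By Theorem~\ref{t:eu},
  $\pi^N\to P$ in probability.

  Now \eqref{cont} and \eqref{doob} show that both $\Qpi(F)$ and
  $Q^N(F)$ converge to $\QP(F)$ in $L^1$. Countably many $F$ determine
  the convergence in $\ms M$, so $Q^N\to\QP$ in probability.
\end{proof}

\begin{lemma}[Upper bound]\label{l:upper}
  If $\Ent(P^N_0|\alpha^N)<+\infty$ and
  $\phi\in C_b([0,T]\times\bb R^d)$, then
  \begin{equation}\label{upper}
    \frac1N\Ent(P^N_T|\alpha^N)\le\frac1N\Ent(P^N_0|\alpha^N)
    +\bb E\,\Qpi\big(\gr\phi+\ee^{\gr\phi}-1\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $g_t=\ee^{t\mc L_N}g_0$ be the density of $P^N_t$ with respect
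  to $\alpha^N$. Suppose first that $g_0$ is bounded above and away
  from zero. Then $g_t$ obeys the same bounds, and by reversibility
  \[
    \frac{\de}{\de t}\Ent(P^N_t|\alpha^N)
    =\alpha^N\big(g_t\,\mc L_N\log g_t\big)
    =\frac1N\sum_{i<j}\iint\de\omega\,\alpha^N(\de\bs v)\,
    B\,a\log\frac ba,
  \]
  where $B=B(v_i-v_j,\omega)$, $a=g_t(\bs v)$ and
  $b=g_t(T^\omega_{i,j}\bs v)$. Let $s=\gr\phi(t,v_i,v_j,v_i',v_j')$.
  From $\log x\le x-1$ we get
  \[
    a\log\frac ba\le as+b\,\ee^{-s}-a.
  \]
  The change of variables $\bs v\mapsto T^\omega_{i,j}\bs v$ turns
  $b\,\ee^{-s}$ into $a\,\ee^{s}$. So the derivative is at most
  \[
    \frac1N\sum_{i<j}\iint\de\omega\,P^N_t(\de\bs v)\,B\,(s+\ee^s-1),
  \]
  and \eqref{upper} follows on integrating in time and dividing by
  $N$.

  For general $g_0$, apply this to the densities
  $\tau_n(g_0)/\alpha^N(\tau_n(g_0))$. By dominated convergence they
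  tend to $g_0$ in $L^1(\alpha^N)$, and their entropies tend to that
  of $g_0$. The laws of the walks then converge in total variation. So
  the right side of \eqref{upper} converges, while the left side is
  lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  Since $\ms P_e$ is closed, $P_0\in\ms P_e$. By \eqref{ec} and
  Lemma~\ref{l:lower},
  \[
    \mc H(P_0)-\mc H(M_e)\le\Ent(P_0|M_e)<+\infty.
  \]
  In view of \eqref{entH}, this forces $P_0(\zeta_0)=e$.
  Theorem~\ref{t:eu} and Lemma~\ref{l:lln} now give the convergence of
  $\Theta^N$ to the Dirac mass at the unique variational solution. Its
  energy is $e$ at all times, so
  $\Ent(P_t|M_e)=\mc H(P_t)-\mc H(M_e)$.

  As the horizon $T$ is arbitrary, it suffices to prove \eqref{ect}
  for $t=T$. Since $\pi^N_T\to P_T$ in probability,
  Lemma~\ref{l:lower} gives
  $\liminf_N\frac1N\Ent(P^N_T|\alpha^N)\ge\Ent(P_T|M_e)$. On the other
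  hand, by Lemmata~\ref{l:upper} and~\ref{l:lln},
  \[
    \limsup_{N\to\infty}\frac1N\Ent(P^N_T|\alpha^N)
    \le\Ent(P_0|M_e)+\QP\big(\gr\phi+\ee^{\gr\phi}-1\big)
  \]
  for all bounded continuous $\phi$. Every bounded Borel $\phi$ is the
  Lebesgue almost everywhere limit of a uniformly bounded sequence of
  continuous functions. As $\QP\ll\lambda$, by \eqref{null} and
  dominated convergence the inequality extends to such $\phi$. Choose
  $\phi=\phi_n$ as in \eqref{phin} and let $n\to\infty$. By
  \eqref{limits},
  \[
    \limsup_{N\to\infty}\frac1N\Ent(P^N_T|\alpha^N)
    \le\Ent(P_0|M_e)+\mc H(P_T)-\mc H(P_0)=\Ent(P_T|M_e).\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani, B.~Wennberg,
  \emph{Entropy dissipation and long-range interactions},
  Arch. Ration. Mech. Anal. \textbf{152} (2000), 327--355.

\bibitem{BBBC} G.~Basile, D.~Benedetto, L.~Bertini, E.~Caglioti,
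  \emph{Asymptotic probability of energy increasing solutions to the
  homogeneous Boltzmann equation},
  Ann. Appl. Probab. \textbf{34} (2024).

\bibitem{BBBH} G.~Basile, D.~Benedetto, L.~Bertini, D.~Heydecker,
  \emph{Large time analysis of the rate function associated to the
  Boltzmann equation: dynamical phase transitions}, arXiv:2501.00402.

\bibitem{BBO} G.~Basile, D.~Benedetto, C.~Orrieri,
  \emph{Variational derivation of the homogeneous Boltzmann equation},
  arXiv:2604.06919.

\bibitem{CC} E.~A.~Carlen, M.~C.~Carvalho, J.~Le Roux, M.~Loss,
  C.~Villani, \emph{Entropy and chaos in the Kac model},
  Kinet. Relat. Models \textbf{3} (2010), 85--122.

\bibitem{Ca} K.~Carrapatoso,
  \emph{Quantitative and qualitative Kac's chaos on the Boltzmann's
  sphere}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51}
  (2015), 993--1039.

\bibitem{CT} R.~Cortez, H.~Tossounian,
  \emph{Chaos for rescaled measures on Kac's sphere},
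  arXiv:2204.05406.

\bibitem{Du} K.~Du,
  \emph{Cumulative collisions and quantitative chaos in Kac's
  program}, arXiv:2612.36337.

\bibitem{Er} M.~Erbar,
  \emph{A gradient flow approach to the Boltzmann equation},
  J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz,
  \emph{Markov processes: characterization and convergence},
  Wiley, New York, 1986.

\bibitem{FM} N.~Fournier, S.~Mischler,
  \emph{Propagation of chaos for the homogeneous Boltzmann equation
  with moderately soft potentials}, arXiv:2512.24065.

\bibitem{KR} S.~S.~Kim, K.~Ramanan,
  \emph{A conditional limit theorem for high-dimensional
  $\ell^p$-spheres}, J. Appl. Probab. \textbf{55} (2018), 1060--1077.

\bibitem{Lu} X.~Lu,
  \emph{Conservation of energy, entropy identity, and local stability
  for the spatially homogeneous Boltzmann equation},
  J. Stat. Phys. \textbf{96} (1999), 765--796.

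\bibitem{LM} X.~Lu, C.~Mouhot,
  \emph{On measure solutions of the Boltzmann equation, part I: moment
  production and stability estimates},
  J. Differential Equations \textbf{252} (2012), 3305--3363;
  arXiv:1102.0373.

\bibitem{LuW} X.~Lu, B.~Wennberg,
  \emph{Solutions with increasing energy for the spatially homogeneous
  Boltzmann equation},
  Nonlinear Anal. Real World Appl. \textbf{3} (2002), 243--258.

\bibitem{Mar} M.~Mariani,
  \emph{A $\Gamma$-convergence approach to large deviations},
  Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018),
  951--976.

\bibitem{MM} S.~Mischler, C.~Mouhot,
  \emph{Kac's program in kinetic theory},
  Invent. Math. \textbf{193} (2013), 1--147.

\bibitem{MW} S.~Mischler, B.~Wennberg,
  \emph{On the spatially homogeneous Boltzmann equation},
  Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999),
  467--501.

\bibitem{Sn} A.-S.~Sznitman,
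  \emph{\'Equations de type de Boltzmann, spatialement homog\`enes},
  Z. Wahrsch. Verw. Gebiete \textbf{66} (1984), 559--592.

\bibitem{Yau} H.-T.~Yau,
  \emph{Relative entropy and hydrodynamics of Ginzburg--Landau
  models}, Lett. Math. Phys. \textbf{22} (1991), 63--80.

\end{thebibliography}

\end{document}
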